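\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\rat}{\mathbb{Q}}
\newcommand{\intg}{\mathbb{Z}}
\newcommand{\redh}{\widetilde{H}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\interi}{\operatorname{int}}

\begin{document}

\title[Smoothings and Intersection Spaces]{A Short Proof of the Stability of Intersection Space Homology under Smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banagl and Maxim proved that the intersection space of a complex projective hypersurface with one singular point has the rational homology of a nearby smoothing outside the middle and top degrees, and that the middle groups agree exactly when the local monodromy is trivial. We give a short proof. Both spaces contain the exterior of the singular point, and the connecting homomorphisms of the two resulting pairs have the same image. The theorem is then read off from the exact sequence of a pair. The argument uses only the definition of an intersection space and classical facts on the Milnor fibration, and it is the same in all dimensions, including those of curves and surfaces.
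\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A singular projective hypersurface $V$ can be turned into a manifold by a resolution or by a perturbation of its equation. In either case one would like to recover the homology of the manifold from $V$ alone. For small resolutions, intersection homology does this. For perturbations, the appropriate object is Banagl's middle-perversity \emph{intersection space} $IV$, introduced in \cite{Ba}. Its rational homology is written $HI_*(V)$. \\

Suppose that $V$ has a single singular point, and let $T$ be the monodromy operator on the middle homology of its Milnor fiber. Our purpose is to give a simpler proof of the Stability Theorem of Banagl and Maxim \cite[Theorem 4.1]{BM}, which we state together with its numerical refinement \cite[Theorem 4.5]{BM}.

\begin{thm*}
Let $V\subset \mathbb{P}^{n+1}$, $n\geq 1$, be a complex hypersurface with exactly one singular point, and let $V_s$ be a nearby smoothing. Then
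\[ \redh_i(V_s)\cong \redh I_i(V) \quad\text{for } i\neq n,2n, \]
and
\[ \dim H_n(V_s)-\dim HI_n(V)=\rk(T-1). \]
In particular, $H_n(V_s)\cong HI_n(V)$ if and only if $T$ is the identity. The same statements hold in cohomology.
\end{thm*}

The theorem is stated in \cite{BM} for $n\neq 2$, because the general construction of \cite{Ba} asks for simply connected links. It is noted there that surfaces can be reached through differential forms. Our proof uses only the rational homology of the truncated link, so surfaces need no separate treatment. \\

The idea is to compare the two spaces relative to their common part. Let $M$ be the exterior of the singular point, $L=\partial M$ the link, and $\mu$ the Milnor number. As far as homology can tell, and apart from the top cell of $V_s$, both $V_s$ and $IV$ arise from $M$ by attaching $n$-cells. There are $\mu$ cells for $V_s$ and $\dim\ker(T-1)$ cells for $IV$. In both cases the cells kill exactly those $(n-1)$-dimensional classes of $M$ that come from $L$. The surplus of $\rk(T-1)$ cells can therefore only add to the $n$-th Betti number. \\

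Plane cubics show the mechanism. For a nodal cubic, $M$ is an annulus. The punctured torus $V_s-\{\mathrm{pt}\}$ and the space $IV$ are both obtained from it, up to homotopy, by attaching one $1$-cell, and $T=1$. For a cuspidal cubic, $M$ is a disc. The punctured torus now needs two $1$-cells, while $IV$ needs none. Accordingly, $T$ has characteristic polynomial $t^2-t+1$, and $\rk(T-1)=2$. \\

The theorem is used in \cite{BBM} and surveyed in \cite{BMs}; the only earlier proof known to us is the original one. That proof treats the degrees below, above and equal to $n$ by different arguments. It relies on the homology formulae, the Poincar\'e duality theorem and the T-shaped diagram for intersection spaces from \cite{Ba}, and on the specialization sequence. It ends with a comparison of the ranks of $H_n(L)\to H_n(M)$ and of the map from the middle homology of the Milnor fiber to $H_n(V_s)$, carried out separately for $n\geq 2$ and $n=1$. None of these steps is needed here.

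We do share two classical inputs with \cite{BM}: the decomposition of $V_s$ into the exterior and the Milnor fiber, and Milnor's computation of the homology of the link \cite[\S 8]{Mi}, which we reprove in Lemma \ref{lem.link}. The closest antecedent of our argument is the proof of \cite[Theorem 5.2]{BM}, where the pair $(V_s,M)$ is used in degree $n+1$ to show that $H_n(M)\to H_n(V_s)$ is injective. That proof compares Mayer--Vietoris sequences along a map $IV\to V_s$, constructed under a torsion hypothesis on the link, and it appeals to the Stability Theorem in the middle degree. What we add is the observation that the connecting homomorphisms of $(V_s,M)$ and $(IV,M)$ have equal images, and that this gives the whole theorem without any map between the two spaces. \\

Sections \ref{sec.int} and \ref{sec.milnor} fix the setting, and Section \ref{sec.main} contains the proof. As by-products we recover the Betti number formulae of \cite{BM} for several singular points (Theorem \ref{thm.several}) and the realization of the isomorphisms by a continuous map (Section \ref{sec.maps}). Section \ref{sec.ex} gives two examples. \\

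\textbf{Notation.} Coefficients are rational unless they are displayed. A tilde marks reduced groups, and $b_i$ is the $i$-th Betti number. We use excision, Lefschetz duality and Alexander duality as in \cite[Sections 2.1 and 3.3]{Ha}.

\section{Background on Truncations and Intersection Spaces}\label{sec.int}

Let $V$ be a complex projective hypersurface of dimension $n\geq 1$ with one singular point $x_0$. Deleting an open conical neighborhood of $x_0$ leaves a compact manifold $M$, the \emph{exterior}, whose boundary is the link $L$.

\begin{defn}\label{def.IV}
A \emph{truncation} of $L$ is a CW-complex $K$ with a map $f:K\to L$ such that $f_*:H_i(K)\to H_i(L)$ is bijective for $i<n$, and $H_i(K)=0$ for $i\geq n$. The associated \emph{intersection space} is
\[ IV=M\cup_f \cone(K). \]
We set $HI_*(V)=H_*(IV)$ and $\redh I_*(V)=\redh_*(IV)$, and likewise in cohomology.
\end{defn}

The truncations $L_{<n}$ of \cite{Ba,BM} have these properties even over $\intg$. We prove the theorem for every truncation, so it applies in particular to the intersection spaces of those papers.

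\begin{remark}\label{rem.spherical}
Truncations exist for every $n$. If $n=1$, take one point from each component of $L$. If $n\geq 2$, then $L$ is $(n-2)$-connected \cite[Theorem 5.2]{Mi}, so by the Hurewicz theorem some basis of $H_{n-1}(L)$ is represented by based maps $S^{n-1}\to L$. Take their wedge. We call these truncations \emph{spherical}. Truncating only rationally is suggested in \cite[Section 5]{BM}; see also \cite[Section 2.2]{Kl}.
\end{remark}

\section{Background on Smoothings and the Milnor Fibration}\label{sec.milnor}

As in \cite{BM}, a smoothing of $V$ is given by a proper holomorphic map $\pi$ from a complex $(n+1)$-manifold $X$ to a small disc about $0\in\mathbb{C}$. Its only critical point is $x_0$, its central fiber is $V$, and its other fibers $V_s=\pi^{-1}(s)$ are smooth projective hypersurfaces. The germ of $\pi$ at $x_0$ is thus a local equation of $V$.

Let $B\subset X$ be a small closed coordinate ball about $x_0$, so that we may take $M=V-\interi B$ and $L=V\cap\partial B$. Let $s\neq 0$ be small compared to $B$. The \emph{Milnor fiber} $F=V_s\cap B$ is a compact oriented $2n$-manifold with boundary. Over a neighborhood of $0$, the restrictions of $\pi$ to $X-\interi B$ and to $\partial B$ are proper submersions. Ehresmann's theorem therefore identifies $(V_s-\interi B,\partial F)$ with $(M,L)$, and
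\[ V_s=M\cup_L F. \]

We need two results of Milnor \cite[Theorems 4.8, 5.11 and 6.5]{Mi}.
\begin{enumerate}
\item[(M1)] The complement $E=\partial B-L$ of the link in the $(2n+1)$-sphere $\partial B$ is a fiber bundle over the circle, with fiber diffeomorphic to $\interi F$.
\item[(M2)] $F$ has the homotopy type of a finite wedge of $n$-spheres.
\end{enumerate}
The number of spheres is the Milnor number $\mu$. The monodromy of the bundle induces an automorphism $h_*$ of $H_*(F)$, and $T$ is its part in degree $n$. The following lemma and its proof are those of \cite[\S 8]{Mi}, arranged so as to include $n=1$.

\begin{lem}\label{lem.link}
We have $\redh_i(L)=0$ for $i<n-1$, and $\dim\redh_{n-1}(L)=\mu-\rk(T-1)$.
\end{lem}

\begin{proof}
Let $0\leq i<n$ and put $k=2n-i$, so that $k>n$. Alexander duality gives $\redh^i(L)\cong H_k(E)$. By (M2), the Wang sequence \cite[Lemma 8.4]{Mi} of the bundle (M1) reads
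\[ 0=H_k(F)\longrightarrow H_k(E)\longrightarrow H_{k-1}(F)\xrightarrow{\;h_*-1\;}H_{k-1}(F). \]
If $i<n-1$, then $H_{k-1}(F)=0$ and so $H_k(E)=0$. If $i=n-1$, then $k-1=n$ and $H_k(E)\cong\ker(T-1)$.
\end{proof}

\section{Stability of the Homology of Intersection Spaces}\label{sec.main}

\begin{thm}[Stability Theorem]\label{thm.main}
Let $V$ be a complex projective hypersurface of dimension $n\geq 1$ with exactly one singular point, let $V_s$ be a nearby smoothing, and let $IV$ be formed with any truncation. Then
\[ \redh_i(V_s)\cong\redh I_i(V)\quad\text{for } i\neq n,2n, \qquad b_n(V_s)-b_n(IV)=\rk(T-1). \]
Hence $H_n(V_s)\cong HI_n(V)$ if and only if $T=1$. The same holds in cohomology.
\end{thm}

\begin{proof}
Let $Y$ stand for either of the spaces
\[ V_s=M\cup_L F, \qquad IV=M\cup_f\cone(K). \]
We work out the exact sequence of the pair $(Y,M)$.

\smallskip
\emph{The relative groups.} By excision, the maps $(F,L)\to(V_s,M)$ and $(\cone(K),K)\to(IV,M)$ induce isomorphisms on homology. Lefschetz duality for $F$ and the contractibility of the cone then give
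\begin{equation}\label{eq.rel}
H_i(V_s,M)\cong H_i(F,L)\cong H^{2n-i}(F), \qquad H_i(IV,M)\cong\redh_{i-1}(K).
\end{equation}
Apply (M2) to the first group, and Definition \ref{def.IV} and Lemma \ref{lem.link} to the second. For $i=n$, the dimensions are $\mu$ and $\mu-\rk(T-1)$, respectively. For $i\neq n$, both groups vanish, with the one exception of $H_{2n}(V_s,M)\cong\rat$.

\smallskip
\emph{The connecting homomorphisms $\partial_i:H_i(Y,M)\to\redh_{i-1}(M)$.} The exceptional group is spanned by the image of the fundamental class of $V_s$, which $\partial_{2n}$ kills by exactness. Thus $\partial_i=0$ for all $i\neq n$. By naturality, $\partial_n$ is the composition
\begin{align*}
H_n(F,L)&\xrightarrow{\;\;\partial\;\;}\redh_{n-1}(L)\longrightarrow\redh_{n-1}(M) &&\text{if } Y=V_s,\\
\redh_{n-1}(K)&\xrightarrow{\;\;f_*\;}\redh_{n-1}(L)\longrightarrow\redh_{n-1}(M) &&\text{if } Y=IV.
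\end{align*}
Here $\partial$ is onto because $\redh_{n-1}(F)=0$, and $f_*$ is onto by the definition of a truncation. So in both cases the image of $\partial_n$ is
\[ A=\operatorname{im}\bigl(\redh_{n-1}(L)\to\redh_{n-1}(M)\bigr). \]

\smallskip
\emph{Conclusion.} The exact sequence of $(Y,M)$ now yields
\[ \redh_i(Y)\cong\redh_i(M)\quad (i\neq n-1,n,2n), \qquad \redh_{n-1}(Y)\cong\redh_{n-1}(M)/A. \]
The right-hand sides do not depend on $Y$, which proves the first assertion. In degree $n$ it yields
\[ 0\longrightarrow H_n(M)\longrightarrow H_n(Y)\longrightarrow H_n(Y,M)\longrightarrow A\longrightarrow 0, \]
whose outer terms do not depend on $Y$ either. Therefore
\[ b_n(V_s)-b_n(IV)=\dim H_n(V_s,M)-\dim H_n(IV,M)=\rk(T-1). \]
For cohomology, pass to dual vector spaces; the monodromy on $H^n(F)$ is the transpose of $T$.
\end{proof}

\begin{remark}
The isomorphisms for $i\neq n,2n$ are canonical, since both groups are the same quotient of $\redh_i(M)$.
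\end{remark}

This completes the proof of the theorem of the Introduction. The rest of the paper draws further consequences from the same exact sequence.

Suppose first that $V$ has $r\geq 1$ isolated singular points. Let $L$, $F$ and $K$ be the disjoint unions of the links, the Milnor fibers and the truncations. Let $\mu$ be the sum of the Milnor numbers and $T$ the direct sum of the monodromy operators. Again $V_s=M\cup_L F$, and $IV=M\cup_f\cone(K)$ is formed with a single cone. Write $P=\sum_i b_i t^i$ for the Poincar\'e polynomial of a space or a pair. The cases listed in \cite[Theorem 4.5]{BM} are the coefficients of one identity.

\begin{thm}\label{thm.several}
For all $n\geq 1$,
\[ P(V_s)-P(IV)=\rk(T-1)\,t^n+t^{2n}-(r-1)(t+t^{2n-1}). \]
\end{thm}

\begin{proof}
The isomorphisms (\ref{eq.rel}) remain valid and give
\[ P(V_s,M)=\mu t^n+rt^{2n},\qquad P(IV,M)=\bigl(\mu-\rk(T-1)\bigr)t^n+(r-1)t. \]
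By exactness,
\[ P(Y)=P(M)+P(Y,M)-(1+t)\sum_{i=1}^{2n}\rk(\partial_i)\,t^{i-1}. \]
For $1<i<2n$, the two maps $\partial_i$ have the same image, as before. The hypersurface $V_s$ is connected, so every component of $M$ meets $L$, and hence $IV$ is connected too. Thus both maps $\partial_1$ are onto. Finally, $\partial_{2n}$ is zero for $IV$. For $V_s$ its kernel is the line spanned by the image of the fundamental class, so its rank is $r-1$. Subtracting the two expressions for $P(Y)$ gives the identity.
\end{proof}

\section{Maps Inducing the Stability Isomorphisms}\label{sec.maps}

We return to the case of one singular point. The map $\eta$ below is constructed as in \cite[Proposition 5.1]{BM}, and its effect on homology is that of \cite[Theorem 5.2]{BM}. The hypothesis made there, that $H_{n-1}(L;\intg)$ be torsion-free, serves to obtain a spherical truncation over $\intg$. Over $\rat$, Remark \ref{rem.spherical} always supplies one.

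\begin{prop}\label{prop.map}
Let $IV$ be formed with a spherical truncation. Then the inclusion $M\subset V_s$ extends to a map $\eta:IV\to V_s$ that is injective on homology. The homomorphism $\eta_*$ is bijective in the degrees $i\neq n,2n$, and its cokernel in degree $n$ has dimension $\rk(T-1)$.
\end{prop}

\begin{proof}
Since $\dim K\leq n-1$ and $F$ is $(n-1)$-connected, the composition $K\to L\subset F$ extends to a map $\cone(K)\to F$. Together with the identity of $M$, this defines $\eta$. Under (\ref{eq.rel}), the composition
\[ H_n(IV,M)\xrightarrow{\;\eta_*\;}H_n(V_s,M)\cong H_n(F,L)\xrightarrow{\;\partial\;}\redh_{n-1}(L) \]
is the isomorphism $f_*$. So $\eta_*$ is injective on $H_*(IV,M)$, which is concentrated in degree $n$.

Let $x\in\redh_i(IV)$ satisfy $\eta_*x=0$. Then $x$ maps to zero in $H_i(IV,M)$, so it is the image of some $m\in\redh_i(M)$, and $m$ maps to zero in $\redh_i(V_s)$. The kernel of $\redh_i(M)\to\redh_i(Y)$ is the image of $\partial_{i+1}$, which is the same for $Y=V_s$ and $Y=IV$. Hence $x=0$. The other assertions follow from Theorem \ref{thm.main} by counting dimensions.
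\end{proof}

Dually, $\eta^*:H^*(V_s)\to HI^*(V)$ is a surjective ring homomorphism. It is bijective in all degrees below $2n$ exactly when $T=1$.

\section{Examples: A Surface and a Threefold}\label{sec.ex}

\begin{example} \emph{The cone over a plane cubic.}\\
Let $V\subset\mathbb{P}^3$ be given by $x^3+y^3+z^3=0$. The exterior $M$ is a disc bundle over an elliptic curve $C$, and $L$ is the associated circle bundle, which has nonzero Euler number. Lifting two standard generating loops of $C$ to $L$ gives a spherical truncation $K=S^1\vee S^1$. Coning them off yields $IV\simeq C/(S^1\vee S^1)=S^2$. A smooth cubic surface $V_s$ has Betti numbers $1,0,7,0,1$, so $b_2(V_s)-b_2(IV)=6$.

On the other side, $T$ has order $3$. Its eigenvalues are the eight numbers $\omega^{a+b+c}$ with $a,b,c\in\{1,2\}$, where $\omega$ is a primitive cube root of unity \cite[Theorem 9.1]{Mi}. Exactly two of them equal $1$, so $\rk(T-1)=6$, as Theorem \ref{thm.main} requires.
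\end{example}

\begin{example} \emph{Nodal quintics.}\\
Let $V\subset\mathbb{P}^4$ be a quintic whose singularities are $r\geq 1$ nodes. Then $T=1$ and $P(V_s)=1+t^2+204t^3+t^4+t^6$. By Theorem \ref{thm.several},
\[ P(IV)=1+(r-1)t+t^2+204t^3+t^4+(r-1)t^5. \]
For $r=125$ and $r=16$, these are the values found in \cite[Section 7]{BM}.
\end{example}

\end{document}
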